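# Dirichlet heat kernel estimates for symmetric Lévy processes in arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kim and Song estimated the Dirichlet heat kernels of a class of Lévy processes in κ-fat open sets in terms of survival probabilities. We prove a two-sided estimate in every open set, with any nonnegative locally bounded killing potential, and with constants independent of the set and the potential. The two bounds have the same exponential factor and differ by a polynomial factor whose exponents are optimal. We also determine exactly when the classical factorization holds.

## 1. Introduction

### 1.1 Known results

Let $p_t$ be the density of a symmetric jump process, $p_D$ its Dirichlet heat kernel in an open set $D$, and $S_t(x)$ the survival probability. Bogdan, Grzywny and Ryznar [BGR] proved the factorization
$$p_D(t,x,y)\asymp S_t(x)S_t(y)\,p_t(x-y),\qquad t\le T, \tag{1.1}$$
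for isotropic stable processes in κ-fat sets. Here κ-fat means that $D\cap B(x,r)$ contains a ball of radius $\kappa r$ for all $x\in\overline D$ and $r\le R_1$.

Chen, Kim and Song [CKS, Theorem 1.3] treated rotationally symmetric Lévy processes with Lévy density $J$ and scale function $\Phi$. For κ-fat $D$ they proved
$$c\,S_t(x)S_t(y)\big(\Phi^{-1}(t)^{-d}\wedge tJ(x-y)\big)\le p_D(t,x,y)\le C\,S_t(x)S_t(y)\,p_t\big(C_5(x-y)\big). \tag{1.2}$$
For unbounded $D$, their upper bound needs an extra monotonicity condition (B) on $p_t$.

Later work went in three directions.

* **More general processes.** Cho, Kim, Song and Vondraček [CKSV] and Cho and Song [CS] extended the factorization to non-symmetric jump processes on metric measure spaces with critical killing. The set is still κ-fat.
* **Special non-fat situations.** For the fractional Laplacian, two-sided estimates are known in horn-shaped regions, where (1.1) can fail [CKW], and for classes of confining potentials [CKaW].
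* **Survival in arbitrary sets.** Kwaśnicki, Mariano, Panzo and Wang [KMPW] showed that $S_t(x)$ decays at the exponential rate $\lambda(D)$, the bottom of the spectrum. For isotropic $\alpha$-stable processes they also announce the bound $S_t(x)\le C(1+t\lambda(D))^{d/(2\alpha)}e^{-t\lambda(D)}$.

To my knowledge, neither a two-sided estimate of $p_D$ in general open sets nor a characterization of the sets satisfying (1.1) was known, even for the fractional Laplacian. This paper gives both. Our class of processes contains that of [CKS] but not those of [CKSV, CS]. The gain over the latter papers is in the sets and potentials.

### 1.2 Setting

Fix $\gamma\ge1$, $0<\alpha\le\beta<2$ and an increasing bijection $\Phi$ of $(0,\infty)$ with
$$\gamma^{-1}(R/r)^\alpha\le \Phi(R)/\Phi(r)\le\gamma(R/r)^\beta,\qquad 0<r\le R. \tag{1.3}$$
Let $X$ be a symmetric pure jump Lévy process in $\mathbb R^d$, $d\geq 1$. We assume that its Lévy density satisfies $\gamma^{-1}j(|z|)\le J(z)\le\gamma j(|z|)$, with $j$ positive and nonincreasing, and that one of the following holds.

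* **(Glob)** $j(r)\asymp 1/(r^d\Phi(r))$ for all $r>0$. In this case we allow the time horizon $T=\infty$.
* **(Loc)** $j(r)\asymp 1/(r^d\Phi(r))$ for $r\le1$, and $j(r)\le\gamma j(r+1)$ for $r\ge1$. In this case $T$ is any finite number.

All processes in [CKS] satisfy (Loc), by (2.2) and (2.3) there, once $\Phi$ is redefined as a power on $(1,\infty)$. Put
$$\rho_t=\Phi^{-1}(t),\qquad q_t(z)=t\,j(|z|\vee\rho_t)\asymp\rho_t^{-d}\wedge tJ(z).$$
Under (Loc) we sometimes add the direct jump condition of [KL]:

* **(DJ)** $\int j(|z|\vee1)\,j(|x-z|\vee1)\,dz\le\gamma\, j(|x|\vee 1)$ for all $x$.

By Lemma 2.3, (DJ) is equivalent to $p_t\asymp q_t$ for $t\le T$, that is, to condition (C) of [CKS] with $C_4=1$. It holds for stable, mixed stable and relativistic stable processes [CKS, Remark 1.1].

Let $D$ be **any** nonempty open set, and let $V:D\to[0,\infty)$ be **any** locally bounded Borel function. The case of [CKS] is $V=0$. Write $\tau_U$ for the exit time from $U$. With an independent standard exponential variable $\mathbf e$, set
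$$\zeta=\tau_D\wedge\inf\Big\{t:\int_0^tV(X_s)\,ds\ge\mathbf e\Big\}.$$
Let $p_D(t,x,y)$ be the kernel of $P^D_tf(x)=\mathbb E_x[f(X_t);t<\zeta]$, and put
$$S_t(x)=\mathbb P_x(\zeta>t),\qquad h_t(x)=\frac{\mathbb E_x[\zeta\wedge t]}{t}=\frac1t\int_0^tS_s(x)\,ds\ \ge S_t(x).$$
Define
$$\mathcal E(f,g)=\frac12\iint(f(w)-f(w'))(g(w)-g(w'))J(w-w')\,dw\,dw'+\int_D Vfg.$$
For open $U\subset D$, let $\lambda(U)=\inf\{\mathcal E(f,f):f\in C_c^\infty(U),\ \|f\|_2=1\}$, with $\lambda(\emptyset)=\infty$. Our estimates use the local eigenvalue
$$L_t(z)=t\,\lambda\big(D\cap B(z,\rho_t)\big),\qquad z\in\mathbb R^d,$$
which is upper semicontinuous in $z$. For $N\in\mathbb R$ set
$$I_N(t,x,y)=\int_{\mathbb R^d}q_t(x-z)\,(1+L_t(z))^Ne^{-L_t(z)}\,q_t(z-y)\,dz.$$
The integrand is $0$ where $L_t(z)=\infty$.

Unless stated otherwise, constants $c,C>0$ depend only on the process and $T$, and **not on $D$ or $V$**.

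### 1.3 New results

**Theorem 1.** Let $0<t\le T$ and $x,y\in D$.

**(a)** We have
$$p_D(t,x,y)\ge c\,h_t(x)h_t(y)\,I_{-d/\alpha}(t,x,y).$$

**(b)** Under (Glob), or under (Loc) and (DJ),
$$p_D(t,x,y)\le C\,h_t(x)h_t(y)\,I_{2+d/\alpha}(t,x,y).$$
For bounded $D$ this holds under (Loc) alone, with $C$ depending also on $\operatorname{diam}D$.

**(c)** For the isotropic $\alpha$-stable process and $V=0$, the exponent $-d/\alpha$ cannot be increased and the exponent $2+d/\alpha$ cannot be decreased.

Call $(D,V)$ **spectrally fat** if there is $\Lambda<\infty$ such that
$$\lambda(D\cap B(x,r))\le\Lambda/\Phi(r)\qquad\text{for all }x\in D,\ 0<r\le\rho_T.$$

**Theorem 2.** Assume (Glob) or (Loc). Condition (DJ) is not needed. The following are equivalent, where the inequalities are required for all $t\le T$ and $x,y\in D$.

1. $(D,V)$ is spectrally fat.
2. For some $C_0$, $\ p_D(t,x,y)\le C_0S_t(x)S_t(y)\,p_{2t}(x-y)$.
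3. For some $C_0$, $\ C_0^{-1}S_t(x)S_t(y)\,q_t(x-y)\le p_D(t,x,y)\le C_0S_t(x)S_t(y)\,p_{2t}(x-y)$.

If these hold, then $S_t\asymp h_t$, and the constants depend on $(D,V)$ only through $\Lambda$. If moreover $D$ is bounded, then $p_D(t,x,y)\asymp e^{-t\lambda(D)}S_1(x)S_1(y)$ for $t\ge1$, with constants depending also on $\operatorname{diam}D$.

Under (Glob) or (DJ), statement 3 is exactly (1.1).

Theorem 2 contains all of [CKS, Theorem 1.3] and does not use (B). Indeed, testing with a bump function shows that κ-fat sets are spectrally fat when $V=0$ and $T<\infty$. Also $p_{2t}(z)\le2\sup_{|w|\ge|z|/2}p_t(w)$, so (B) gives $p_{2t}(z)\le Cp_t(C_5z)$, first for $t\le1$ and then, by convolution, for $t\le T$. Section 8 shows that spectral fatness is strictly weaker than κ-fatness.

**Theorem 3.** Assume (Glob), or (Loc) and (DJ). For $i\in\{0,1\}$, $t\le T$ and $x\in D$,
$$S_t(x)\le C\,h_t(x)^i\int q_t(x-z)(1+L_t(z))^{i+d/(2\alpha)}e^{-L_t(z)}\,dz .$$

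Since $L_t\ge t\lambda(D)$, the case $i=0$ implies the bound announced in [KMPW] and localizes it. A lower bound is given in (4.1).

One case is not fully resolved. If $D$ is unbounded, $(D,V)$ is not spectrally fat and (DJ) fails, we obtain only Theorem 1(a) and the upper bound (3.1).

**Method.** Section 2 uses classical tools: Pruitt's cut-off argument, Meyer's decomposition of jumps and exponential tilting. Lemma 3.1 follows the exit decomposition of [BGR, CKS]. Identity (5.3) is the nonlocal IMS localization formula, as in [LY]. Local eigenvalues are a familiar tool for Brownian motion among obstacles [Sz]. The main new step is Proposition 5.1, a Gronwall argument for localized $L^2$ norms in which each ball is started at its own time.

## 2. The free process

In this section $t\le T$ and $\rho=\rho_t$. Since $T$ is arbitrary under (Loc), the results may also be used for times up to any fixed multiple of $T$. Integration in polar coordinates and (1.3) give
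$$\int\Big(1\wedge\frac{|z|^2}{\rho^2}\Big)J(z)\,dz\le \frac Ct,\qquad \|q_t\|_1\le C,\qquad q_t(0)\asymp\rho^{-d}. \tag{2.1}$$
By the definition of $q_t$,
$$tJ\ge\gamma^{-1}q_t\ \text{ everywhere},\qquad tJ(z)\le\gamma q_t(z)\ \text{ for }|z|\ge\rho. \tag{2.2}$$
By (1.3), $\rho_t/\rho_s\le C(t/s)^{1/\alpha}$ for $s\le t$.

**Lemma 2.1.**

(a) If $|z-z'|\le\rho$, then $q_t(z)\le Cq_t(z')$. Consequently $q_s\asymp q_t$ for $s\in[t,2t]$, and $q_t(z)\ge c\rho^{-d}e^{-A|z|/\rho}$ for some constant $A>0$.

(b) Under (Glob) or (DJ), $q_t*q_t\le Cq_t$.

*Proof.* Under (Loc) put $R=1\vee\rho_T$. Then $j(r)\asymp1/(r^d\Phi(r))$ on $(0,4R]$.

For (a) it suffices to show that $j(r)\le Cj(r+\rho)$ for $r\ge\rho$. Under (Glob), or when $r\le R$, this follows from (1.3). For $r>R$, iterate $j(r)\le\gamma j(r+1)$.

For (b), monotonicity gives $q_t*q_t(x)\le2\|q_t\|_1\,q_t(x/2)$. This suffices under (Glob), or when $|x|\le4R$. Let $|x|>4R$. The regions $|z|\le R$ and $|x-z|\le R$ contribute at most $Ctj(|x|)$ to the convolution. By (DJ), the rest contributes at most $\gamma t^2j(|x|)$. ∎

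We use part (a), iterated a bounded number of times, without further comment.

**Lemma 2.2.** For $r\le\rho_T$ and every bounded stopping time $\sigma$,
$$\mathbb P_x(|X_\sigma-x|\ge r)\le C\,\mathbb E_x[\sigma]/\Phi(r).$$
The same holds for every symmetric pure jump Lévy process with Lévy density at most $J$.

*Proof.* Fix a smooth $f$ with $0\le f\le1$, $f(0)=0$ and $f=1$ outside $B(0,1)$. By symmetry and (2.1), the generator applied to $f((\cdot-x)/r)$ is bounded by $C/\Phi(r)$. Apply Dynkin's formula. ∎

By (2.2) we can decompose $X$ into independent parts:
$$X=X'+Z,\qquad Z\text{ compound Poisson with Lévy density }k=\frac{q_t}{\gamma t}\text{ and rate }\nu=\|k\|_1\le \frac Ct. \tag{2.3}$$

**Lemma 2.3.** The process has a continuous density $p_t$, and the following hold.

(a) $cq_t\le p_t\le C\rho^{-d}$.

(b) If $0<s\le t$, $|z'|\ge(d/\alpha)\rho$ and $|z-z'|\le2\rho$, then $p_s(z')\le Cp_{2t}(z)$.

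(c) Under (Glob) or (DJ), $p_t\le Cq_t$.

*Proof.* Consider the Lévy process with Lévy density $J\mathbf 1_{\{|z|\le\rho\}}$. Its exponent $\psi$ satisfies
$$\psi(\xi)\ge c|\xi|^{-d}j(1/|\xi|)\ge c(\rho|\xi|)^\alpha/t\qquad\text{for }|\xi|\ge1/\rho.$$
Thus $\int e^{-s\psi}\le C\rho^{-d}(t/s)^{d/\alpha}$ for $s\le t$, and this process has a bounded continuous density $g_s$.

Let $|v|=\theta/\rho$. The Fourier transform of $e^{v\cdot z}g_s(z)$ has modulus
$$\exp\Big(s\int_{|z|\le\rho}\big(\cosh(v\cdot z)\cos(\xi\cdot z)-1\big)J(z)\,dz\Big)\le\exp\big(Ce^\theta s/t-s\psi(\xi)\big).$$
Here we used $\cosh(v\cdot z)-1\le e^\theta|z|^2/\rho^2$ and (2.1). Apply Fourier inversion at $z$, with $v$ in the direction of $z$ and $e^\theta=e^At/s$. This gives
$$g_s(z)\le C(t/s)^{d/\alpha-|z|/\rho}\rho^{-d}e^{-A|z|/\rho}\le C(t/s)^{d/\alpha-|z|/\rho}\,q_t(z). \tag{2.4}$$

With $J_\rho=J\mathbf 1_{\{|z|>\rho\}}\le\gamma q_t/t$, we have
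$$p_s=e^{-s\|J_\rho\|_1}\sum_{n\ge0}\frac{s^n}{n!}\,g_s*J_\rho^{*n}.$$
This gives continuity and the upper bound in (a). Together with Lemma 2.1(b) it gives (c).

For the lower bound in (a), use (2.3). By Lemma 2.2, for a sufficiently large fixed integer $m$,
$$\mathbb P_0(|X'_t|<m\rho)\ge\mathbb P_0(|X'_{t/m}|<\rho)^m\ge2^{-m}.$$
Restricting to the event that $Z$ has exactly one jump in $[0,t]$ gives
$$p_t(z)\ge e^{-\nu t}\,t\,\mathbb E_0\,k(z-X'_t)\ge cq_t(z)$$
for almost every $z$. Continuity of $p_t$ and Lemma 2.1(a) extend the bound to all $z$.

Finally, the series shows that $p_s\le g_s+sJ_\rho*p_s$. In the situation of (b), (2.4) therefore gives $p_s(z')\le Cq_t(z)+Cq_t*p_s(z)$. Now use $q_t\le Cp_{2t}$ and $q_t\le Cp_{2t-s}$. ∎

Conversely, if $p_t\le Cq_t$, then $q_{t/2}*q_{t/2}\le Cp_t\le Cq_t$, which implies (DJ).

## 3. The boundary factor

We use the following standard facts; see [FOT, §§4.4 and 6.1]. The semigroup $P_t^D$ is self-adjoint on $L^2(D)$, and its form is the closure of $\mathcal E$ on $C_c^\infty(D)$. For open $U\subset D$, the semigroup $P^U_t$ of $(U,V|_U)$ is dominated by $P_t^D$ and has $L^2$ norm $e^{-t\lambda(U)}$. It is compact if $U$ is bounded, since its kernel is bounded.

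For bounded $f$, the function $P^D_tf$ is continuous on $D$. Indeed, it is the locally uniform limit of $p_\varepsilon*P^D_{t-\varepsilon}f$ as $\varepsilon\to0$. We take $p_D(t,x,y)$ to be the inner product of the densities at time $t/2$ started from $x$ and from $y$. This version is symmetric, continuous in each space variable and at most $p_t(x-y)$. It satisfies the Chapman–Kolmogorov equations everywhere. Functions on $D$ are extended by zero.

**Lemma 3.1.** For $t\le T$ and $x,y\in D$, we have $p_D(t,x,y)\le Ch_t(x)\,p_{2t}(x-y)$. Consequently
$$p_D(t,x,y)\le Ch_t(x)h_t(y)\,p_{2t}(x-y). \tag{3.1}$$

*Proof.* Put $\rho=\rho_t$ and $K=2+d/\alpha$. If $|x-y|\le K\rho$, then by Lemma 2.3(a),
$$p_D(t,x,y)\le S_{t/2}(x)\|p_{t/2}\|_\infty\le Ch_t(x)\rho^{-d}\le Ch_t(x)p_{2t}(x-y).$$

Let $\tau=\tau_{B(x,\rho)}$ and $\sigma=\tau\wedge\zeta\wedge t$, so that $\mathbb E_x\sigma\le th_t(x)$. For almost every $y$ with $|x-y|>K\rho$, the strong Markov property gives
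$$p_D(t,x,y)\le\mathbb E_x\big[p_{t-\tau}(y-X_\tau);\ \tau<\zeta\wedge t\big].$$
By Lemmas 2.3(b) and 2.2, the event $|X_\tau-x|<2\rho$ contributes at most
$$Cp_{2t}(x-y)\,\mathbb P_x(|X_\sigma-x|\ge\rho)\le Ch_t(x)p_{2t}(x-y).$$
By the Lévy system formula, the complementary event contributes at most
$$\mathbb E_x\int_0^\sigma\!\int_{|z-x|\ge2\rho}J(z-X_s)\,p_{t-s}(y-z)\,dz\,ds.$$
In this integral $tJ(z-X_s)\le Cq_t(z-x)\le Cp_{t+s}(z-x)$. Hence this term is also at most $Ch_t(x)p_{2t}(x-y)$. Continuity in $y$ removes the exceptional set.

For (3.1), apply the first bound at time $t/2$ from both ends, and use Chapman–Kolmogorov and $h_{t/2}\le2h_t$. ∎

## 4. The lower bound

In Sections 4 and 5 we fix $t\le T$ and write $\rho,q,L,h$ for $\rho_t,q_t,L_t,h_t$.

**Lemma 4.1.** For each $x\in D$ there is a measure $\mu_x$ on $(0,t/3)$, of total mass at least $ch(x)$, such that
$$p_D(u,x,y)\ge\int\mu_x(ds)\int_Dq(x-z)\,p_D(u-s,z,y)\,dz\qquad\text{for all }u>t/3,\ y\in D.$$

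*Proof.* Use (2.3). Let $\eta$ be the first jump time of $Z$, let $\tau=\tau_{B(x,\rho)}$, and put $\sigma=\zeta\wedge\tau\wedge\eta\wedge(t/3)$. Conditioning on the time and size of the first jump of $Z$ gives, for $f\ge0$,
$$P^D_uf(x)\ge\int_0^{t/3}\mathbb E_x\Big[\int_Dk(z-X_s)P^D_{u-s}f(z)\,dz;\ s<\sigma\Big]ds.$$
For $s<\sigma$ we have $|X_s-x|<\rho$, so $k(z-X_s)\ge(c/t)\,q(x-z)$.

Take $\mu_x(ds)=(c/t)\,\mathbb P_x(\sigma>s)\,ds$. The claimed inequality then holds for almost every $y$. Continuity and Fatou's lemma give it for all $y$.

The mass of $\mu_x$ is $(c/t)\mathbb E_x\sigma$. We have $\mathbb P_x(\sigma=\eta)=\nu\,\mathbb E_x\sigma$, and Lemma 2.2 gives $\mathbb P_x(\sigma=\tau)\le C\,\mathbb E_x\sigma/t$. Therefore
$$\tfrac t3h(x)\le\mathbb E_x[\zeta\wedge\tfrac t3]\le\mathbb E_x\sigma+\tfrac t3\big(\mathbb P_x(\sigma=\tau)+\mathbb P_x(\sigma=\eta)\big)\le C\,\mathbb E_x\sigma.\qquad∎$$

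**Lemma 4.2.** For $f\ge0$ on $\mathbb R^d$, put $f_*(z)=\inf_{B(z,\rho)}f$. For Borel $f,g\ge0$ and $0<u\le t$,
$$\langle f,P^D_ug\rangle\ge c\int f_*(z)\,g_*(z)\,(1+L(z))^{-d/\alpha}e^{-L(z)}\,dz.$$

*Proof.* Put $U_z=D\cap B(z,\rho)$. Since $\int\mathbf 1_{U_z}(w)\mathbf 1_{U_z}(w')\,dz\le C\rho^d$ for all $w,w'$, we have
$$\langle f,P_u^Dg\rangle\ge c\rho^{-d}\int f_*(z)g_*(z)\,\langle\mathbf 1_{U_z},P^D_u\mathbf 1_{U_z}\rangle\,dz.$$
Suppose $U=U_z\neq\emptyset$, and let $\varphi$ be an $L^2$-normalized eigenfunction for $\lambda(U)$. Then
$$\langle\mathbf 1_U,P_u^D\mathbf 1_U\rangle\ge\frac{\langle\varphi,P_u^U\varphi\rangle}{\|\varphi\|_\infty^2}\ge\frac{e^{-L(z)}}{\|\varphi\|_\infty^2}.$$
Take $s=t/(1+L(z))$ in $\varphi=e^{s\lambda(U)}P^U_s\varphi$. This gives
$$\|\varphi\|_\infty^2\le e^2\|p_s\|_2^2\le C\rho_s^{-d}\le C\rho^{-d}(1+L(z))^{d/\alpha}.\qquad∎$$

**Proof of Theorem 1(a).** Apply Lemma 4.1 at $x$ and then, by symmetry, at $y$:
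$$p_D(t,x,y)\ge\iint\mu_x(ds)\,\mu_y(ds')\,\big\langle q(x-\cdot),P^D_{t-s-s'}\,q(\cdot-y)\big\rangle .$$
Lemmas 4.2 and 2.1(a) finish the proof. ∎

Integrating Lemma 4.1 in $y$ and taking $g=1$ in Lemma 4.2 also gives
$$S_t(x)\ge c\,h(x)\int q(x-z)(1+L(z))^{-d/\alpha}e^{-L(z)}\,dz. \tag{4.1}$$

## 5. The upper bound

Assume (Glob), or (Loc) and (DJ), so that $q*q\le Cq$. Fix a nonzero $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$, and put $\chi_z=\chi((\cdot-z)/\rho)$.

Fix $x\in D$ and $i\in\{0,1\}$, and let $n=i+d/(2\alpha)$. For $0<s\le1$ define
$$u_s=p_D(st,x,\cdot),\qquad a_s(z)=\rho^{-d/2}\|\chi_zu_s\|_2,$$
$$F_s(\ell)=(\ell+1/s)^ne^{-s\ell},\qquad G_s(z)=q(x-z)F_s(L(z)),\qquad H_s=G_s+q*G_s,$$
with $F_s(\infty)=0$.

**Proposition 5.1.** For all $0<s\le1$ and $z\in\mathbb R^d$, we have $a_s(z)\le C\,h(x)^iH_s(z)$.

*Proof.* **Step 1: a first bound.** We show that
$$a_s(z)\le Ch(x)^is^{-n}q(x-z). \tag{5.1}$$
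We have $u_s\le C(h(x)/s)^i\,q_{st}(x-\cdot)$. For $i=0$ this follows from Lemma 2.3(c). For $i=1$ use also Lemma 3.1 and $h_{st}\le h_t/s$.

If $|x-z|\ge2\rho$, then $q_{st}(x-w)\le q(x-w)\le Cq(x-z)$ for $w\in B(z,\rho)$. If $|x-z|<2\rho$, then $q(x-z)\ge c\rho^{-d}$, while $\|q_{st}\|_2^2\le C\rho_{st}^{-d}\le Cs^{-d/\alpha}\rho^{-d}$. In both cases (5.1) follows.

**Step 2: a differential inequality.** We show that, when $L(z)<\infty$,
$$\partial_s\big(a_s(z)^2\big)\le-2L(z)\,a_s(z)^2+C\,(q*a_s)(z)^2. \tag{5.2}$$
By the spectral theorem, $s\mapsto u_s$ is $C^1$ in $L^2$ with values in the domain of the generator. Multiplication by $\chi_z$ is bounded in the form norm. It therefore maps the form domain into the closure of $C_c^\infty(D\cap B(z,\rho))$.

Write $u=u_s$. Then $\partial_s\|\chi_zu\|_2^2=-2t\,\mathcal E(u,\chi_z^2u)$. Expanding the integrands gives
$$\mathcal E(u,\chi_z^2u)=\mathcal E(\chi_zu,\chi_zu)-\tfrac12\mathcal R, \tag{5.3}$$
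where
$$\mathcal R=\iint(\chi_z(w)-\chi_z(w'))^2u(w)u(w')J(w-w')\,dw\,dw'.$$
Since $t\,\mathcal E(\chi_zu,\chi_zu)\ge L(z)\|\chi_zu\|_2^2$, it remains to prove $t\mathcal R\le C\rho^d(q*a_s)(z)^2$.

At the cost of a factor 2 we may restrict the integral to $w\in B(z,\rho)$. Where $|w-w'|\le\rho$, use $2u(w)u(w')\le u(w)^2+u(w')^2$, the Lipschitz bound for $\chi_z$, and (2.1). Where $|w-w'|>\rho$, use $tJ(w-w')\le Cq(z-w')$ and $\int_{B(z,\rho)}u\le C\rho^d(q*u)(z)$. We obtain
$$t\mathcal R\le C\|u\|^2_{L^2(B(z,2\rho))}+C\rho^d(q*u)(z)^2.$$
Now write $u=\|\chi\|_1^{-1}\rho^{-d}\int\chi_vu\,dv$. Minkowski's inequality gives
$$\|u\|_{L^2(B(z,2\rho))}\le C\rho^{-d/2}\int_{B(z,3\rho)}a_s(v)\,dv\le C\rho^{d/2}(q*a_s)(z).$$
By Cauchy–Schwarz, $\|\chi_vu\|_1\le C\rho^da_s(v)$. Hence $q*u\le C\,q*a_s$, and (5.2) is proved. The same representation of $u$ gives
$$\|u_s\|_1\le C\|a_s\|_1. \tag{5.4}$$

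**Step 3: an elementary inequality.** If $0<\ell<\infty$, $0\le\ell'\le\infty$ and $1/\ell\le\sigma\le s$, then
$$e^{-(s-\sigma)\ell}F_\sigma(\ell')\le C\big(F_s(\ell)+F_s(\ell')\big). \tag{5.5}$$
We may assume $\ell'<\infty$. Put $m=|\ell-\ell'|$. There are three cases.

* If $\ell'\ge\ell$, the left side is at most $e^{-s\ell}(2\ell+m)^ne^{-m/\ell}\le C\ell^ne^{-s\ell}\le CF_s(\ell)$.
* If $\ell'<\ell$ and $\sigma\ge s/2$, it is at most $2^nF_s(\ell')$.
* If $\ell'<\ell$ and $\sigma<s/2$, use $1/\sigma\le\ell'+m$. The left side is then at most $e^{-s\ell'}(2\ell'+m)^ne^{-sm/2}\le CF_s(\ell')$.

**Step 4: Gronwall's lemma.** Put
$$M(s)=\sup_{0<\sigma\le s}\ \sup_z\ \frac{a_\sigma(z)}{h(x)^iH_\sigma(z)}.$$
We first check that $M$ is finite. For $w\in B(x,\rho/2)$ we have $L(w)\le\ell_0:=t\lambda(D\cap B(x,\rho/2))<\infty$. Hence
$$H_\sigma(z)\ge q*G_\sigma(z)\ge c\,e^{-\ell_0}\sigma^{-n}q(x-z).$$
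By (5.1), $M(1)\le Ce^{\ell_0}<\infty$.

Now fix $z$ and $s$, and put $\ell=L(z)$. If $\ell=\infty$, then $a_s(z)=0$. If $s\ell\le1$, then (5.1) gives $a_s(z)\le Ch(x)^iG_s(z)$. Otherwise, integrate (5.2) starting at time $1/\ell$:
$$a_s(z)^2\le\big(e^{1-s\ell}a_{1/\ell}(z)\big)^2+C\int_{1/\ell}^s\big(e^{-(s-\sigma)\ell}(q*a_\sigma)(z)\big)^2d\sigma .$$
For the first term, (5.1) gives
$$e^{1-s\ell}a_{1/\ell}(z)\le Ch(x)^i\ell^ne^{-s\ell}q(x-z)\le Ch(x)^iG_s(z).$$
For the second, $q*q\le Cq$ gives $q*a_\sigma\le CM(\sigma)h(x)^i\,q*G_\sigma$. By (5.5),
$$e^{-(s-\sigma)\ell}(q*G_\sigma)(z)\le CF_s(\ell)\,(q*q)(x-z)+C(q*G_s)(z)\le CH_s(z).$$
Combining the three cases and taking suprema, we get
$$M(s)^2\le C+C\int_0^sM(\sigma)^2\,d\sigma,$$
with $C$ independent of $\ell_0$. Gronwall's lemma gives $M(1)\le C$. ∎

**Proof of Theorem 3.** By (5.4) and Proposition 5.1,
$$S_t(x)=\|u_1\|_1\le Ch(x)^i\|H_1\|_1\le Ch(x)^i\|G_1\|_1.\qquad∎$$

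**Proof of Theorem 1(b).** Take $i=1$ and $s=1/2$, and indicate the starting point by a superscript. Since $\int\chi_z(w)^2dz=\|\chi\|_2^2\,\rho^d$, the Cauchy–Schwarz inequality and Proposition 5.1 give
$$p_D(t,x,y)=\langle u^x,u^y\rangle\le C\int a^x(z)\,a^y(z)\,dz\le Ch(x)h(y)\,\langle H^x,H^y\rangle .$$
Since $q*q\le Cq$,
$$\langle H^x,H^y\rangle\le\langle G^x,G^y\rangle+C\langle G^x,q*G^y\rangle.$$
Write $F(z)=F_{1/2}(L(z))$, so that $F^2=(L+2)^{2+d/\alpha}e^{-L}$. The first term is at most $CI_{2+d/\alpha}(t,x,y)$. The second inner product is
$$\iint q(x-z)\,F(z)\,q(z-w)\,F(w)\,q(w-y)\,dz\,dw.$$
It has the same bound, by $2F(z)F(w)\le F(z)^2+F(w)^2$ and $q*q\le Cq$.

Finally, let $D$ be bounded and assume only (Loc). Put $R=\operatorname{diam}D+\rho_T$. Replace $J(z)$ by $1/(|z|^d\Phi(|z|))$ for $|z|>R$, and mark the resulting objects with a tilde. The new process satisfies (Glob).

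A jump longer than $R$ always leaves $D$. With $b=\int_{|z|>R}(\tilde J-J)$, we therefore have $p_D=e^{bt}\tilde p_D$ and $\lambda(U)=\tilde\lambda(U)-b$. So $h\asymp\tilde h$, and $L$ and $\tilde L$ differ by at most $|b|T$. Also $q\asymp\tilde q$ on $B(0,R)$, and this ball contains $x-z$ and $z-y$ whenever $L(z)<\infty$. The estimate for $\tilde p_D$ thus gives the estimate for $p_D$. ∎

## 6. Proof of Theorem 2

**1 ⇒ 3.** For $x\in D$ and $z\in B(x,\rho_t/2)$,
$$L_t(z)\le t\lambda(D\cap B(x,\rho_t/2))\le C\Lambda.$$
Restrict the integrals in Theorem 1(a) and (4.1) to these $z$. With $c$ depending on $\Lambda$, we get
$$p_D(t,x,y)\ge c\,h_t(x)h_t(y)\,q_t(x-y),\qquad S_t(x)\ge c\,h_t(x).$$
Together with $S_t\le h_t$ and (3.1), this proves 3 and $S_t\asymp h_t$.

**3 ⇒ 2** is trivial.

**2 ⇒ 1.** Integrate 2 in $y$ and divide by $S_t(x)$, which is positive by (4.1):
$$C_0^{-1}\le\int_Dp_{2t}(x-y)\,S_t(y)\,dy.$$
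Given $r\le\rho_T$, put $U=D\cap B(x,r)$ and $t=\varepsilon\Phi(r)$, where $0<\varepsilon<1$. By Lemma 2.2, the region $|y-x|\ge r/2$ contributes at most $C\varepsilon$. For $y\in D\cap B(x,r/2)$, the same lemma gives
$$S_t(y)\le P^U_t\mathbf 1(y)+\mathbb P_y(\tau_{B(y,r/2)}\le t)\le P_t^U\mathbf 1(y)+C\varepsilon.$$
Hence
$$C_0^{-1}\le C\varepsilon+C\rho_t^{-d}\langle\mathbf 1_U,P^U_t\mathbf 1_U\rangle\le C\varepsilon+C\varepsilon^{-d/\alpha}e^{-\varepsilon\Phi(r)\lambda(U)}.$$
Fix $\varepsilon$ with $C\varepsilon\le(2C_0)^{-1}$. This bounds $\Phi(r)\lambda(U)$ uniformly in $x$ and $r$.

The same argument works with $p_t(C_5\,\cdot)$ in place of $p_{2t}$. So spectral fatness is also necessary for the upper bound in (1.2).

**Large times.** Let $D$ be bounded. By monotonicity of $\lambda$, spectral fatness for one finite $T$ implies it for all finite $T$, so we may assume $T\ge1$. By 3, $p_D(1,x,y)\asymp S_1(x)S_1(y)$.

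Let $\varphi\ge0$ be a normalized ground state. Since $0\le\lambda(D)\le\Lambda$,
$$\varphi=e^{\lambda(D)}P_1^D\varphi\asymp\langle S_1,\varphi\rangle\, S_1.$$
Pairing with $\varphi$ gives $\langle S_1,\varphi\rangle\asymp1$. Thus $\varphi\asymp S_1$ and $p_D(1,x,y)\asymp\varphi(x)\varphi(y)$. Applying $P^D_{t-1}$ finishes the proof. ∎

## 7. Optimality: proof of Theorem 1(c)

Let $X$ be isotropic $\alpha$-stable, $\Phi(r)=r^\alpha$, $V=0$ and $t=1$. Put $A=B(0,\varepsilon)$ and $\ell=\lambda(A)=\lambda(B(0,1))\,\varepsilon^{-\alpha}$, and let $\varepsilon\to0$. Constants here may depend on $N$.

**Upper exponent.** Take $D=A$, with ground state $\varphi$. By Cauchy–Schwarz and scaling,
$$p_D(1,0,0)\ge e^{-\ell}\varphi(0)^2=c\,\ell^{d/\alpha}e^{-\ell}.$$
Also $h_1(0)\le\mathbb E_0\tau_A=C/\ell$. Since $L_1\ge\ell$, we have $I_N(1,0,0)\le C\ell^Ne^{-\ell}$. Hence
$$\frac{p_D(1,0,0)}{h_1(0)^2I_N(1,0,0)}\ge c\,\ell^{\,2+d/\alpha-N},$$
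which is unbounded if $N<2+d/\alpha$.

**Lower exponent.** Take $|x|=3$, $B=B(x,\varepsilon/2)$ and $D=A\cup B$. The jump kernel is bounded on $A\times B$, so the cross term in $\mathcal E$ is bounded on $L^2$. Thus $\lambda(D)\ge\ell-C$, and
$$\langle\mathbf 1_A,P^D_u\mathbf 1_A\rangle\le C\varepsilon^de^{-u\ell}\qquad\text{for }u\le1.$$
Decompose at the first exit from $B$ using the Lévy system formula. Then use symmetry and do the same at the other end:
$$p_D(1,x,x)\le p_B(1,x,x)+C\iint_{s+s'<1}\mathbb P_x(\tau_B>s)\,\mathbb P_x(\tau_B>s')\,\langle\mathbf 1_A,P^D_{1-s-s'}\mathbf 1_A\rangle\,ds\,ds'.$$
Since $\lambda(B)=2^\alpha\ell$, scaling and the large time estimate for the unit ball give
$$\mathbb P_x(\tau_B>s)\le Ce^{-2^\alpha\ell s},\qquad p_B(1,x,x)\le C\varepsilon^{-d}e^{-2^\alpha\ell}.$$
Therefore $p_D(1,x,x)\le C\ell^{-2-d/\alpha}e^{-\ell}$.

On the other hand, $h_1(x)\ge\mathbb E_x[\tau_B\wedge1]\ge c/\ell$. Also $L_1(z)=\ell$ for $|z|<1/2$, so $I_N(1,x,x)\ge c\,\ell^Ne^{-\ell}$. Hence
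$$\frac{p_D(1,x,x)}{h_1(x)^2I_N(1,x,x)}\le C\ell^{-d/\alpha-N},$$
which tends to $0$ if $N>-d/\alpha$. ∎

## 8. Geometric consequences

In this section $V=0$ and $T<\infty$.

### 8.1 Sets with thick complement

**Corollary 4.** Suppose that $|B(w,r)\setminus D|\ge\theta r^d$ for some $\theta>0$, all $w\in\partial D$ and all $r\le\rho_T$. Let $r_t(z)$ be the inradius of $D\cap B(z,\rho_t)$. Then, with constants depending also on $\theta$,
$$L_t(z)\asymp t/\Phi(r_t(z)).$$
In particular, such a set satisfies the factorization in Theorem 2 **if and only if it is κ-fat**.

*Proof.* Put $U=D\cap B(z,\rho_t)$ and $r=r_t(z)$, and assume $U\ne\emptyset$. A bump function in an inscribed ball and (2.1) give $\lambda(U)\le C/\Phi(r)$.

Each $w\in U$ is within distance $r$ of $\partial D\cup\partial B(z,\rho_t)$, so $|B(w,2r)\setminus U|\ge cr^d$. For $f\in C_c^\infty(U)$ it follows that
$$\mathcal E(f,f)\ge\int_Uf(w)^2\int_{U^c}J(w-v)\,dv\,dw\ge c\,\|f\|_2^2/\Phi(r).$$
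Finally, $L_t$ is bounded on $D$ uniformly in $t\le T$ exactly when $r_t(x)\ge c\rho_t$ for all $x\in D$ and $t\le T$. This is κ-fatness. ∎

The corollary applies, for example, to all convex open sets and to outward power cusps. For such sets, Theorem 1 estimates $p_D$ in terms of $h_t$ and inradii alone.

### 8.2 Factorization without κ-fatness

Let $X$ be isotropic $\alpha$-stable, $d\ge2$ and $T=1$. Put $\varepsilon_n=n^{-d/(d-\alpha)}$, so that $n\varepsilon_n\to0$. For a large $n_0$, let $D$ be the complement of the union of the closed balls
$$\overline{B(a,\varepsilon_n)},\qquad a\in n^{-1}\mathbb Z^d\cap B(10ne_1,1),\quad n\ge n_0.$$
The inradius of $D\cap B(10ne_1,1)$ is at most $\sqrt d/n$, so $D$ is not κ-fat.

We check that $D$ is spectrally fat. Let $x\in D$ and $r\le1$. The ball $B(x,r)$ meets holes of at most one index $n$. If it meets none, or if $r\le1/n$, then $D$ contains half of $B(x,r/4)$, and a bump function suffices.

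Suppose $r>1/n$. For each of the at most $C(nr)^d$ holes meeting $B(x,r)$, take a rescaled bump $0\le\psi_a\le1$ that is supported in $B(a,2\varepsilon_n)$ and equals 1 near the hole. The supports are disjoint, so the cross terms in $\mathcal E$ are nonpositive. Thus $\psi=\sum_a\psi_a$ satisfies
$$\mathcal E(\psi,\psi)\le C(nr)^d\varepsilon_n^{d-\alpha}=Cr^d.$$
With $\chi$ as in Section 5, put $f=\chi((\cdot-x)/r)(1-\psi)\in C_c^\infty(D\cap B(x,r))$. Then $\mathcal E(f,f)\le Cr^{d-\alpha}$. The support of $\psi$ has measure at most $C(n\varepsilon_n)^dr^d$, so $\|f\|_2^2\ge cr^d$ when $n_0$ is large.

Hence $\lambda(D\cap B(x,r))\le Cr^{-\alpha}$. By Theorem 2, the factorization (1.1) holds in $D$.
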